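\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\sa}{s_{\mathrm{approx}}}
\newcommand{\Ch}{\widehat C^{\mathrm{tourn}}_{n,K,\alpha}(X_{n+1})}
\DeclareMathOperator{\Var}{Var}

\title{The tournament correction with any number of folds:\\ coverage $1-2\alpha$ and its sharpness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The tournament correction of Bhattacharyya, Zhang and Barber turns an approximation to full conformal prediction into a method with distribution-free coverage $1-2\alpha$, but it multiplies the number of model fits by the sample size $n$. The natural remedy is to use $K$ folds. However, even for the simplest $K$-fold methods, cross-conformal prediction and CV+, the known guarantees lose an extra term that can be of order $n^{-1/2}$.

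We prove that folding costs nothing in guaranteed coverage. The $K$-fold tournament correction covers with probability at least $1-2\alpha$ for every $K$ and all fold sizes, provided only that the $n+1$ data points are exchangeable. In particular, so do cross-conformal prediction and CV+. For equal folds with a common score, we also determine when the factor $2$ is asymptotically optimal. It is optimal for $K=2$, for $K=3$ and as $K\to\infty$. For fixed $K\ge4$, the optimal factor is $2-\Theta(\sqrt{\log K/K})$. Finally, under stability we obtain the sharp guarantee $1-\alpha-\min\{\alpha,\sqrt{2\nu}\}$.
\end{abstract}

\section{Introduction}

Conformal prediction equips a black-box model with prediction sets that are valid in finite samples. Let $Z_i=(X_i,Y_i)\in\mathcal X\times\mathcal Y$, $i\in[n+1]$, be exchangeable. From $Z_1,\dots,Z_n$ and $X_{n+1}$, we wish to build a set that contains $Y_{n+1}$ with probability about $1-\alpha$, for a given $\alpha\in(0,1)$. \emph{Full conformal prediction} \citep{vovk2005} does so by retraining with the hypothesized point $Z_{n+1}^y=(X_{n+1},y)$ for every $y\in\mathcal Y$. This is rarely affordable, so the test point is often included only approximately, for instance by rounding $y$ or by taking a single gradient step. Such shortcuts destroy the symmetry on which validity rests.

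The \emph{tournament correction} of \citet{bzb2026} repairs them. The test point is compared with each training point in turn, using a model in which both are included approximately. Their main theorem gives coverage $1-2\alpha$, however poor the approximation. The price is an $n$-fold increase in computation, and they leave $K$-fold versions as an open direction.

A $K$-fold version meets an older difficulty. If the approximation simply ignores the held-out points, it becomes $K$-fold cross-conformal prediction \citep{vovk2015}. For that method, the standard guarantee covering all $K$ is only $1-2\alpha-\sqrt{2/n}$, and it requires equal folds and more than $n+1$ exchangeable points \citep{barber2021}.

\paragraph{Our contribution.}
We show that the $K$-fold tournament correction has coverage at least $1-2\alpha$ for every partition of the training data (Theorem~\ref{thm:main}). The computational overhead therefore drops from $n$ to any $K$ the user chooses, and the extra term disappears from the guarantees for cross-conformal prediction and CV+. We then study the true worst case (Theorem~\ref{thm:worst}). Our bound is attained exactly for two folds and asymptotically for three folds or many folds. For each fixed $K\ge4$, the worst-case coverage for large $n$ is strictly better than $1-2\alpha$, and we find the order of the gain. Lastly, we extend the stability guarantee $1-\alpha-3\sqrt\nu$ of \citet{bzb2026} to arbitrary folds and replace it with a sharp one (Theorem~\ref{thm:stab}).

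\section{Preliminaries: leave-one-out and $K$-fold guarantees}\label{sec:prelim}

Write $\D_I=\{Z_i:i\in I\}$. An \emph{approximate score} is a measurable real-valued function
\[
\sa(z;\D+\B).
\]
It measures how unusual $z$ looks to a model that is trained on $\D$ and then adjusted, perhaps crudely, for a further batch $\B$. We call it \emph{block-symmetric} if it is unchanged by reordering $\D$ and by reordering $\B$. Nothing is required when a point moves from $\D$ to $\B$.

\paragraph{The leave-one-out correction.}
\citet{bzb2026} use batches of size two. In game $i\in[n]$, the points $Z_i$ and $Z_{n+1}^y$ are scored by $\sa(\,\cdot\,;\D_{[n]\setminus\{i\}}+\{Z_i,Z^y_{n+1}\})$, and a strictly higher score wins. The value $y$ is discarded if the test point wins at least $(1-\alpha)(n+1)$ games. Their proof follows \citet{barber2021}: the $n$ games form one row of an exchangeable tournament on $n+1$ players, and few players in a tournament can win that often.

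\paragraph{Cross-conformal prediction.}
With folds, the observed games no longer form a row of such a tournament, because the test point has no fold of its own. For cross-conformal prediction with $K$ folds of equal size $m=n/K$, the miscoverage is known to be at most
\begin{equation}\label{eq:old}
2\alpha+\min\left\{2(1-\alpha)\frac{K-1}{n+K},\ \frac{m-1}{n+m}\right\}.
\end{equation}
The first bound comes from averaging the $K$ fold-wise p-values \citep{vovk2018,vovkwang2020}. The second comes from giving the test point $m-1$ imaginary fold-mates, and it needs $n+m$ exchangeable points \citep[Theorem 4]{barber2021}. Both excess terms are of order $n^{-1/2}$ when $K\asymp\sqrt n$. See \citet[Chapter 6]{abb2024} for an account of the two arguments.

\subsection{Other related works}
The closest recent work is \citet{gasparin2026}, who shows that the leave-one-out cross-conformal statistic is a p*-value in the sense of \citet{wang2024}, and derives randomized and merged versions of the jackknife+. For $K$ equal folds and $n+m$ exchangeable points, his Theorem A.1 shows that $(m+L)/(n+m)$ is a p*-value, where $L$ is the count defined in the next section. His result sharpens the second bound in~\eqref{eq:old}, but the offset $m$ still leaves an excess of order $1/K$. We show that $(1+L)/(n+2)$ is already a p*-value. \citet{gasparinramdas2025} shrink cross-conformal sets while keeping the guarantees that come from p-value averaging. That approach also gives $1-2\alpha$ for a modified cross-conformal set with a more conservative threshold, but the modified set is all of $\mathcal Y$ when $m+1<1/\alpha$. Our results concern the unmodified threshold.

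\section{The $K$-fold tournament correction}\label{sec:method}

Fix a partition $[n]=I_1\cup\dots\cup I_K$ into nonempty folds. For fold $k$, we train on the other folds and treat the whole of fold $k$, together with the test point, approximately. Writing $Z_i^y=Z_i$ for $i\le n$, this gives the scores
\[
R^y_{k,i}=\sa\Big(Z_i^y;\ \D_{[n]\setminus I_k}+\big(\D_{I_k}\cup\{Z^y_{n+1}\}\big)\Big),\qquad i\in I_k\cup\{n+1\}.
\]
We count the games that the test point fails to win, and normalize:
\begin{equation}\label{eq:L}
L(y)=\sum_{k=1}^K\sum_{i\in I_k}\one\{R^y_{k,i}\ge R^y_{k,n+1}\},\qquad p(y)=\frac{1+L(y)}{n+1}.
\end{equation}
The prediction set is
\begin{equation}\label{eq:set}
\Ch=\{y\in\mathcal Y:p(y)>\alpha\}.
\end{equation}
For $K=n$ this is exactly the set of \citet{bzb2026}. We drop $y$ from the notation when $y=Y_{n+1}$. Throughout, $t=\lfloor\alpha(n+1)\rfloor$, so that miscoverage is the event $\{L\le t-1\}$.

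\subsection{Examples}
Each of the four approximations treated by \citet{bzb2026} has a block-symmetric version. Below, $s(z;\D)$ is an ordinary symmetric score.
\begin{itemize}
\item \textbf{Example 0: Deletion.} Take $\sa(z;\D+\B)=s(z;\D)$. Then~\eqref{eq:set} is the cross-conformal set. For the residual score it is contained in the CV+ interval of \citet{barber2021}, since any $y$ outside that interval wins at least $(1-\alpha)(n+1)$ games.
\item \textbf{Example 1: Rounding.} Take $s(z;\D\cup[\B])$, where $[\B]$ is $\B$ with all responses rounded to a fixed grid. This needs $K$ fits per grid point instead of $n$.
\item \textbf{Example 2: One-step update.} Fit a model on $\D$, take one gradient step on the loss over $\D\cup\B$, and evaluate the loss at $z$. This needs $K$ full fits.
\item \textbf{Example 3: Bayesian posterior predictive density.} For a likelihood $f_\theta$ and draws $\theta_j$ from the posterior given $\D$, take $-\sum_j f_{\theta_j}(y\mid x)\prod_{(x',y')\in\B}f_{\theta_j}(y'\mid x')$. This needs $K$ posteriors.
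\end{itemize}

\subsection{Theoretical guarantee}

\begin{theorem}[Validity for all folds]\label{thm:main}
Let $Z_1,\dots,Z_{n+1}$ be exchangeable.
\begin{enumerate}
\item[(a)] Take any partition of $[n]$ and any block-symmetric score, which may even differ from fold to fold. Then every event $E$ satisfies
\begin{equation}\label{eq:key}
\EE\big[(1+L)\one_E\big]\ge\frac{n+2}{2}\,\PP(E)^2 .
\end{equation}
Consequently,
\[
\PP\big(Y_{n+1}\in\Ch\big)\ \ge\ 1-\frac{2t}{n+2}\ >\ 1-2\alpha .
\]
\item[(b)] Suppose also that there are $K\ge2$ folds of equal size $m$ with a common score, that $n\ge3$, and that $t\ge1$. Then
\begin{equation}\label{eq:refined}
\PP\big(Y_{n+1}\notin\Ch\big)\le\frac{2t-2+\kappa}{n+\kappa},\qquad \kappa=\frac{n-2}{n-m-1}\in[1,2].
\end{equation}
\end{enumerate}
\end{theorem}

Theorem 1 of \citet{bzb2026} follows from the case $K=n$. For a numerical comparison, take $n=100$, $K=10$ and $\alpha=0.1$. Then~\eqref{eq:old} guarantees coverage $0.718$, while~\eqref{eq:refined} guarantees $0.811$.

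Part (a) also covers randomized scores such as Example 3. Give each fold a seed that is independent of the data, with the score block-symmetric for each value of the seed, and condition on the seeds. Their joint law is arbitrary.

The proof, given in Appendix~\ref{app:main}, replaces the single large tournament by many small ones, one for each batch of points that could be held out together. In each of them we weight a player by its conditional probability of being miscovered, were it the test point. The weights vary with the batch, and this is the only obstacle to the usual counting argument. However, exchanging two training points alters at most two folds. As a result, the variances of the weights, summed over all $K$ folds, are at most twice the variance of the miscoverage indicator. This bound does not grow with $K$, which is why no excess term appears.

Inequality~\eqref{eq:key} says that $(1+L)/(n+2)$ is a p*-value. The averaging and randomization rules of \citet{wang2024}, which \citet{gasparin2026} applied to the jackknife+, therefore apply to $p(y)$ for all folds.

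\begin{corollary}\label{cor:merge}
Under the assumptions of Theorem~\ref{thm:main}(a), let $\bar p(y)$ be a fixed convex combination of statistics of the form~\eqref{eq:L}, each with its own partition and score. Then $\{y:\bar p(y)>\alpha\}$ has coverage at least $1-2\alpha$. If $U\sim\mathrm{Unif}[0,2\alpha]$ is independent of the data, then $\{y:\bar p(y)>U\}$ has coverage at least $1-\alpha$.
\end{corollary}

\section{Worst-case coverage}\label{sec:worst}

The factor $2$ cannot be improved for leave-one-out methods \citep[Theorem 2]{barber2021}. It is also optimal for an average of $K\ge2$ arbitrarily dependent p-values \citep{ruschendorf1982,vovkwang2020}. One might therefore expect it to be optimal for every number of folds. This turns out to be false.

For $K\ge2$ dividing $n$, let $M_{n,K}(\alpha)$ be the supremum of the miscoverage of~\eqref{eq:set} with $K$ equal folds. The supremum is over all exchangeable distributions and all block-symmetric scores common to the folds. Put $\gamma_K=\sqrt{\log K/K}$.

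\begin{theorem}[Worst-case miscoverage]\label{thm:worst}
Let $\alpha\in(0,1/2)$.
\begin{enumerate}
\item[(a)] Suppose $t\ge1$. The bound~\eqref{eq:refined} equals $M_{n,K}(\alpha)$ if $K=n\ge3$, and also if $K=2$ and $4$ divides $n$.
\item[(b)] As $n\to\infty$, we have $M_{n,K}(\alpha)\to2\alpha$ if $K=2$, if $K=3$, or if $K\to\infty$.
\item[(c)] There is a universal constant $c>0$ such that, for every fixed $K\ge4$,
\[
\max\left\{\frac32,\ 2-4\gamma_K\right\}\le\liminf_{n\to\infty}\frac{M_{n,K}(\alpha)}{\alpha}\le\limsup_{n\to\infty}\frac{M_{n,K}(\alpha)}{\alpha}\le2-c\,\gamma_K .
\]
\end{enumerate}
\end{theorem}

Since $\kappa=2$ when $K=2$, part (a) shows that the bound $2t/(n+2)$ in Theorem~\ref{thm:main}(a) is attained. Parts (b) and (c) show that no choice of $K\ge2$ guarantees coverage $1-\alpha$ for~\eqref{eq:set}. All the lower bounds hold already for cross-conformal prediction with the residual score. With a general approximate score, they also hold for i.i.d.\ data.

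The proofs are in Appendices~\ref{app:lower} and~\ref{app:upper}. Informally, the change at $K=4$ arises as follows. For the miscoverage to approach $2\alpha$, the $K$ fold-wise p-values of a miscovered point must be nearly uniform on $[0,2\alpha]$, with a nearly constant sum. With a common score and $K\ge3$, a constant sum forces each p-value to be a linear function of the membership indicators of its fold. Such a function has limiting kurtosis at least $7/3$ when $K\ge4$, whereas the uniform distribution has kurtosis $9/5$. For $K=3$ there is no such obstruction, and we exhibit a mixture of linear functions that is exactly uniform.

\section{Coverage under stability}\label{sec:stab}

The constructions behind Theorem~\ref{thm:worst} use scores that depend strongly on which points are held out. Stable scores give coverage closer to $1-\alpha$. Define
\[
\widetilde R_i=\sa\big(Z_i;\D_{[n+1]\setminus\{i\}}+\{Z_i\}\big),\qquad i\in[n+1].
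\]

\begin{assumption}[stability]\label{ass:stab}
For some $\epsilon\ge0$ and $\nu\in[0,1]$, every fold $k$ satisfies $\PP(|R_{k,n+1}-\widetilde R_{n+1}|>\epsilon)\le\nu$.
\end{assumption}

For $K=n$ this is the assumption of \citet{bzb2026}. Following them, we define the \emph{$2\epsilon$-inflated set} by replacing $R^y_{k,i}$ with $R^y_{k,i}+2\epsilon$ for the training points $i$ in~\eqref{eq:L}.

\begin{theorem}[Sharp coverage under stability]\label{thm:stab}
For exchangeable data, any partition, and any block-symmetric score satisfying Assumption~\ref{ass:stab}, the $2\epsilon$-inflated set has coverage at least
\[
1-\alpha-\min\{\alpha,\sqrt{2\nu}\}.
\]
For every $\alpha\in(0,1/2)$ and $\nu\in[0,1]$, this value is approached by examples with $\epsilon=0$ and $K=n\to\infty$.
\end{theorem}

The proof is in Appendix~\ref{app:stab}.

\section{Discussion}

The coverage guarantee of the tournament correction does not depend on leaving out one point at a time. It holds for any partition and for averages over partitions. The number of folds can thus be chosen on the basis of computation and set size alone. The same conclusion applies to cross-conformal prediction and CV+.

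\emph{Limitations and future work.} Larger folds ask more of the approximation. They may widen the prediction set, and they can make Assumption~\ref{ass:stab} harder to satisfy. We have not studied set size, either theoretically or empirically. For fixed $K\ge4$, we determine the order of the gap below $2\alpha$ but not its exact value. The constant $c$ given by our proof is too small to matter in practice, and the exact worst case for $K=5$ or $K=10$ remains open.

\appendix

\section{Proofs of theorems}

We first reduce to a finite problem. Put $N=n+1$ and $m_k=|I_k|$. By exchangeability, applying an independent uniform permutation $\pi$ of $[N]$ does not change the law of the data. After conditioning on the unpermuted values $z_1,\dots,z_N$, we may therefore take $Z_i=z_{\pi(i)}$. We call the elements of $[N]$ \emph{items}, and set
\[
J=\pi(N),\qquad S_k=\pi(I_k),\qquad B_k=S_k\cup\{J\}.
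\]
Given $J$, the tuple $(S_1,\dots,S_K)$ is a uniform ordered partition of $[N]\setminus\{J\}$ with sizes $m_1,\dots,m_K$. The set $B_k$ is a uniform $(m_k+1)$-subset of $[N]$, and given $B_k$, the item $J$ is uniform on $B_k$.

By block symmetry, the score of item $a\in B_k$ in fold $k$ is a deterministic function $r_k(a,B_k)$. Hence
\begin{equation}\label{eq:finite}
L=\sum_{k=1}^K L_k,\qquad L_k=\#\{b\in B_k\setminus\{J\}:r_k(b,B_k)\ge r_k(J,B_k)\}.
\end{equation}
For equal folds and a common score, $r_k=r$ does not depend on $k$. The facts about random partitions used below are proved in Appendix~\ref{app:partitions}.

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:merge}}\label{app:main}

For part (a), let $F=\PP(E\mid Z_1,\dots,Z_N)$ and set $\kappa=2$. For part (b), let $F=\one\{L\le t-1\}$ and take $\kappa$ as in~\eqref{eq:refined}. In the finite problem, $F$ is a function of $\pi$ with values in $[0,1]$. We will prove there that
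\begin{equation}\label{eq:goal}
\EE[(2L+\kappa)F]\ge(n+\kappa)\,q^2,\qquad q=\EE F.
\end{equation}
Averaging over $z_1,\dots,z_N$ and applying Jensen's inequality then gives~\eqref{eq:goal} unconditionally. Define
\[
w(a)=\EE[F\mid J=a],\qquad w_k(a,B)=\EE[F\mid J=a,\,B_k=B],\qquad h_k(a,B)=w_k(a,B)-w(a).
\]
All sums over $a\ne b$ below are over ordered pairs.

\paragraph{Step 1: a weighted tournament in each batch.}
Since $L_k$ is a function of $(J,B_k)$, and $J$ is uniform on $B_k$,
\[
\EE[FL_k]=\frac1{m_k+1}\,\EE\sum_{a\ne b\in B_k}w_k(a,B_k)\,\one\{r_k(b,B_k)\ge r_k(a,B_k)\}.
\]
At least one of the indicators for $(a,b)$ and $(b,a)$ equals $1$. These two terms therefore sum to at least the smaller of the two weights. The weights lie in $[0,1]$, so this is at least their product. Thus
\begin{equation}\label{eq:step1}
2\,\EE[FL]\ge\sum_{k=1}^K\frac1{m_k+1}\,\EE\sum_{a\ne b\in B_k}\big(w(a)+h_k(a,B_k)\big)\big(w(b)+h_k(b,B_k)\big).
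\end{equation}

\paragraph{Step 2: expanding the product.}
Two given items lie in $B_k$ with probability $m_k(m_k+1)/(nN)$, and $\sum_km_k=n$. So the terms $w(a)w(b)$ in~\eqref{eq:step1} contribute
\[
\frac1N\sum_{a\ne b\in[N]}w(a)w(b)=Nq^2-\EE[w(J)^2]=nq^2-\Var(w(J)).
\]
Next, $h_k(J,B_k)=\EE[F-w(J)\mid J,S_k]$. So the cross terms contribute twice
\[
\sum_k\EE\Big[h_k(J,B_k)\sum_{b\in S_k}w(b)\Big]
=\EE\Big[(F-w(J))\sum_k\sum_{b\in S_k}w(b)\Big]
=\EE\big[(F-w(J))(Nq-w(J))\big]=0.
\]
Finally, $\sum_{a\ne b}x_ax_b\ge-\sum_ax_a^2$ for all real $x_a$. So the remaining terms contribute at least $-\sum_k\EE[h_k(J,B_k)^2]$.

\paragraph{Step 3: summing over folds.}
Apply Lemma~\ref{lem:var} conditionally on $J$. In part (b), $F$ is a symmetric function of $(S_1,\dots,S_K)$ given $J$, so part (b) of the lemma applies. In both cases,
\[
\sum_k\EE[h_k(J,B_k)^2]\le\kappa\,\EE[\Var(F\mid J)].
\]
Since $\kappa\ge1$ and $\Var F\le q(1-q)$, we obtain
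\[
2\,\EE[FL]\ge nq^2-\Var(\EE[F\mid J])-\kappa\,\EE[\Var(F\mid J)]\ge nq^2-\kappa q(1-q).
\]
This is~\eqref{eq:goal}, and with $\kappa=2$ it gives~\eqref{eq:key}. For the event $\{L\le t-1\}$, it gives $(2t-2+\kappa)q\ge(n+\kappa)q^2$, which proves both coverage bounds. \qed

\begin{proof}[Proof of Corollary~\ref{cor:merge}]
By~\eqref{eq:key} and linearity, $\EE[\bar p\one_E]\ge\PP(E)^2/2$ for every event $E$. Take $E=\{\bar p\le u\}$ and $q=\PP(E)$. Then
\[
0\le\EE(u-\bar p)_+\le uq-q^2/2\le u^2/2.
\]
With $u=\alpha$ this gives $q\le2\alpha$. With $u=2\alpha$ it gives $\PP(\bar p\le U)=\EE(2\alpha-\bar p)_+/(2\alpha)\le\alpha$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:worst}: lower bounds}\label{app:lower}

Every real array $r(a,B)$, indexed by $a\in B\subseteq[N]$ with $|B|=m+1$, can be realized in~\eqref{eq:finite}. Let the data be a uniformly random ordering of $(1,0),\dots,(N,0)$. A regression algorithm can read off $B$ as the set of features missing from its training data, and predict $e^{r(a,B)}$ at $a\in B$. Its residuals are ordered in the same way as $r$. Alternatively, take i.i.d.\ continuous real features, identify each point with its rank in $\D\cup\B$, and use $r$ as the approximate score.

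It therefore suffices to construct arrays. Random arrays independent of $\pi$ are allowed, since some realization does at least as well as the average. The upper bounds needed for parts (a) and (b) come from Theorem~\ref{thm:main}.

\paragraph{Part (a).}
For $K=n$ we use the classical example. Place a regular tournament on $2t-1$ items, and let these items beat all the others. Each of them has $L=t-1$, so the miscoverage is at least $(2t-1)/(n+1)$.

Now let $K=2$ with $m$ even, so that $N=2m+1$ and $t\le m$. Consider the graph whose vertices are the $m$-subsets of $[N]$, with disjoint sets adjacent. The pair $\{S_1,S_2\}$ is a uniform edge. The $m+1$ edges at a vertex $S$ correspond to the items $a\in[N]\setminus S$, where $a$ is the item missed by both endpoints. Label these edges $0,\dots,m$ in any way, separately at each vertex, and let $r(a,[N]\setminus S)$ be minus the label. Then $L$ is the sum of the two labels of the edge $\{S_1,S_2\}$.

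The graph is vertex-transitive. It is connected, because two steps can replace any one element of $S$ by any element outside $S$. It has even order, because its degree is odd. Every connected vertex-transitive graph of even order has a perfect matching \citep[Theorem 3.5.1]{godsil2001}. Removing one leaves a regular graph of even degree $m$, which by Petersen's theorem splits into $m/2$ spanning $2$-regular subgraphs.

Take $\lfloor t/2\rfloor$ of these subgraphs, indexed by $j=0,\dots,\lfloor t/2\rfloor-1$, and orient their cycles. Label each edge of subgraph $j$ with $j$ at its tail and $t-1-j$ at its head. If $t$ is odd, label each matching edge $(t-1)/2$ at both ends. Assign the labels $t,\dots,m$ arbitrarily. Then a fraction $t/(m+1)=2t/(n+2)$ of the edges have $L=t-1$, as required.

\paragraph{Part (b), $K\to\infty$.}
Fix $0<\beta<2\alpha$. Let the $r(a,B)$ be i.i.d.\ $\mathrm{Unif}[0,1]$ for $a\le\beta n$, and equal to $-1$ otherwise. Condition on a permutation $\pi$ with $J\le\beta n$. The sets $B_k$ are distinct, so the $L_k\in[0,m]$ are independent. Their sum has mean at most $\beta n/2$ and variance at most $n^2/K$. By Chebyshev's inequality, $\liminf\PP(L\le t-1)\ge\beta$. Now let $\beta\uparrow2\alpha$.

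\medskip
For fixed $K$ we use the following device.

\begin{lemma}\label{lem:marks}
Place the marks $1,\dots,d$ independently and uniformly into $K$ boxes, and let $A_k\subseteq[d]$ be the content of box $k$. Let $\omega$ be an independent random element, and suppose that $V_k=\psi(\omega,A_k)\sim\mathrm{Unif}[0,1]$ for some measurable function $\psi$ with values in $[0,1]$. Write $\bar V=K^{-1}\sum_kV_k$. Then for every $v\ge\alpha$,
\[
\liminf_{n\to\infty}M_{n,K}(\alpha)\ge\frac\alpha v\,\PP(\bar V\le v).
\]
\end{lemma}

\begin{proof}
Fix $0<\beta<\alpha/v$. Independently for each item $a$, draw a copy $\omega_a$ of $\omega$, and declare $a$ active with probability $\beta$. Set $r=-u$, where
\[
u(a,B)=\psi\big(\omega_a,\{j\in[d]:a+j\in B\}\big)\quad\text{for active }a,\qquad u(a,B)=2\quad\text{otherwise},
\]
with addition modulo $N$. For $x\in[0,1]$, let $\widehat F_k(x)$ be the fraction of items $b\in S_k$ with $u(b,B_k)\le x$.

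Draw $b,b'$ independently and uniformly from $S_k$. With probability tending to one, the three windows $\{a,a+1,\dots,a+d\}$ for $a=J,b,b'$ are disjoint. Given such a triple, the fold labels of the $3d$ items $a+j$ converge in total variation to i.i.d.\ uniform labels. Hence the first two moments of $\widehat F_k(x)$ converge to $\beta x$ and $(\beta x)^2$. By monotonicity, $\sup_{x\in[0,1]}|\widehat F_k(x)-\beta x|\to0$ in probability.

Given that $J$ is active, $(u(J,B_k))_{k}$ likewise converges in law to $(V_k)_k$, and $L_k=m\widehat F_k(u(J,B_k))$. So $L/n$ converges in law to $\beta\bar V$. Since $\beta v<\alpha$, we get $\liminf\PP(L\le t-1)\ge\beta\,\PP(\bar V\le v)$. Now let $\beta\uparrow\alpha/v$.
\end{proof}

\paragraph{Part (b), $K=2$ and $K=3$.}
By Lemma~\ref{lem:marks}, it suffices to arrange that $\bar V\equiv1/2$. Let $\omega\sim\mathrm{Unif}[0,1]$. For $K=2$, take $d=1$, $\psi(\omega,\{1\})=\omega$ and $\psi(\omega,\emptyset)=1-\omega$. For $K=3$, take $d=2$ and
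\[
\psi(\omega,A)=\frac12+\frac{3\omega}4\Big(\one\{1\in A\}-\frac13\Big)-\frac{3(1-\omega)}4\Big(\one\{2\in A\}-\frac13\Big).
\]
Each mark lies in exactly one box, so $\bar V\equiv1/2$. The possible values of $V_k$ are as follows.
\[
\begin{array}{c|cccc}
A_k&\{2\}&\emptyset&\{1\}&\{1,2\}\\\hline
\text{probability}&2/9&4/9&2/9&1/9\\
V_k&\omega/4&3/4-\omega/2&3/4+\omega/4&\omega
\end{array}
\]
The first three cases contribute density $8/9$ on $[0,\frac14]$, $[\frac14,\frac34]$ and $[\frac34,1]$, respectively. The last contributes density $1/9$ on $[0,1]$. Thus $V_k$ is uniform.

\paragraph{Part (c).}
Fix $v\ge1/2$, and identify $\mathbb R/\mathbb Z$ with $[0,1)$. Let $\omega_0,\dots,\omega_{d-1}$ be i.i.d.\ uniform, and set $\omega_d=Kv-\sum_{j=1}^{d-1}\omega_j\bmod1$. Any $d-1$ of $\omega_1,\dots,\omega_d$ are then i.i.d.\ uniform. Put $\psi(\omega,A)=\sum_{j\in A}\omega_j\bmod1$ if $A\notin\{\emptyset,[d]\}$, and $\psi(\omega,A)=\omega_0$ otherwise. Each $V_k$ is uniform.

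Given that no box is empty, $V_1,\dots,V_{K-1}$ are i.i.d.\ uniform and $\sum_kV_k-Kv$ is an integer. If moreover $\sum_{k<K}V_k\le Kv$, this integer is less than $1$, and so $\bar V\le v$. Applying Lemma~\ref{lem:marks} and letting $d\to\infty$ gives
\[
\liminf_{n\to\infty}\frac{M_{n,K}(\alpha)}\alpha\ge\frac{\PP(\Sigma\le Kv)}v,
\]
where $\Sigma$ is a sum of $K-1$ independent $\mathrm{Unif}[0,1]$ variables.

For $v=(1+\gamma_K)/2$, Hoeffding's inequality gives $\PP(\Sigma>Kv)\le K^{-1/2}\le\gamma_K$. The lower bound is then at least $2(1-\gamma_K)/(1+\gamma_K)\ge2-4\gamma_K$.

For $v=3/5$ we use Gauss's inequality. It states that a symmetric unimodal variable with variance $\sigma^2$ exceeds its mean by more than $x$ with probability at most $2\sigma^2/(9x^2)$, provided $x\ge2\sigma/\sqrt3$. Here $\sigma^2=(K-1)/12$ and $x=(K+5)/10$. Since $(K+5)^2\ge24(K-1)$, we have $\sigma^2/x^2\le25/72$. Thus $\PP(\Sigma>Kv)\le25/324<1/10$, and the lower bound is at least $3/2$. \qed

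\subsection{Proof of Theorem~\ref{thm:worst}: the upper bound in part (c)}\label{app:upper}

Fix $K\ge4$ and an array $r$. Breaking ties in $r$ can only decrease $L$, so assume there are none. Then each $L_k$ is uniform on $\{0,\dots,m\}$. Put $\beta=2(\alpha m+1)/(m+1)$, which tends to $2\alpha$. Take $m$ large enough that $\beta<1$ and Lemma~\ref{lem:linear}(c) applies. Let $\zeta\sim\mathrm{Unif}[0,1]$ be independent of $\pi$, write $\omega=(J,\zeta)$, and define
\[
W_k=\min\Big\{\frac2\beta\cdot\frac{L_k+\zeta}{m+1}-1,\ 1\Big\},\qquad\bar W=\frac1K\sum_kW_k .
\]
Then $W_k=f^\omega(S_k)$ for a function $f^\omega$ with values in $[-1,1]$ that does not depend on $k$. The event $H=\{W_1<1\}$ has probability $\beta$, and given $H$, the variable $W_1$ is uniform on $[-1,1]$. Miscoverage implies $L\le\alpha n$, and hence implies the event $E=\{\bar W\le0\}$.

Let $g(x)=1-x-\one\{x\le0\}$, so that $g(x)=|x|$ on $[-1,0]$ and $g(x)=1-x$ on $(0,1]$. Since $\EE(1-\bar W)=\beta$,
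\begin{equation}\label{eq:delta}
\PP(E)=\beta(1-\delta),\qquad\text{where }\ \beta\delta=\EE g(\bar W)\ge0 .
\end{equation}
It suffices to prove that $\delta\ge c\gamma_K$. From here on, $c,c_1,c_2,C$ and the constants in $O(\cdot)$ are positive and universal, and $c,C$ may change from line to line. Since $\gamma_K\le1$, we may assume that $\delta$ is below a small universal constant.

\paragraph{Step 1: $E$ is nearly determined by $\omega$.}
By symmetry among the folds,
\[
\EE[(1-W_1)\one_{E^c}]=\EE[(1-\bar W)\one_{E^c}]\le\beta\delta.
\]
Given $H$, the variable $1-W_1$ is uniform on $[0,2]$. So the left side is at least $\beta x^2$ if $\PP(H\setminus E)=\beta x$. Hence $\PP(H\setminus E)\le\beta\sqrt\delta$. As $\PP(E)\le\PP(H)$, it follows that $\PP(E\triangle H)\le2\beta\sqrt\delta$.

Apply Lemma~\ref{lem:var}(a) to $\one_E$, conditionally on $\omega$. Its $K$ terms are equal, so conditioning on $S_1$ explains at most a fraction $2/K\le1/2$ of the variance. Since $H$ is determined by $(\omega,S_1)$,
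\[
\tfrac12\EE\Var(\one_E\mid\omega)\le\EE\Var(\one_E\mid\omega,S_1)\le\PP(E\triangle H)\le2\beta\sqrt\delta .
\]
Let $G=\{\PP(E\mid\omega)>1/2\}$. Using $\min\{x,1-x\}\le2x(1-x)$, we get $\PP(G\triangle E)\le8\beta\sqrt\delta$, and so $\PP(G\triangle H)\le10\beta\sqrt\delta$. In particular, $\PP(G)\ge\beta/2$.

Write $\EE_G$ and $\PP_G$ for conditioning on $G$. This does not alter the law of the folds given $\omega$. Comparing $G$ with $H$ for the first two estimates below, and with $E$ for the third, we find
\begin{equation}\label{eq:moments}
\EE_GW_1^2=\tfrac13+O(\sqrt\delta),\qquad\EE_GW_1^4=\tfrac15+O(\sqrt\delta),\qquad\EE_G\bar W^2\le\frac{\beta\delta+\PP(G\setminus E)}{\PP(G)}=O(\sqrt\delta).
\end{equation}

\paragraph{Step 2: $f^\omega$ is far from linear.}
Decompose $f^\omega=\sum_df^\omega_d$ as in Appendix~\ref{app:partitions}. Put $\Lambda=f^\omega_1(S_1)$ and $\eta=(\EE_G(W_1-\Lambda)^2)^{1/2}$. Parts (b) and (c) of Lemma~\ref{lem:linear}, with Jensen's inequality over $\omega$, give
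\[
\EE_G\Lambda^6\le C,\qquad\EE_G\Lambda^4\ge2(\EE_G\Lambda^2)^2 .
\]
By the first bound and Cauchy--Schwarz, $|\EE_G\Lambda^j-\EE_GW_1^j|\le C\eta$ for $j=2,4$. The second bound and~\eqref{eq:moments} then give $\frac15\ge\frac29-C(\eta+\sqrt\delta)$. Hence $\eta\ge c$.

Now $\eta^2=\EE_G\sum_{d\ne1}\|f_d^\omega\|^2$. Since $f_0^\omega=\EE[\bar W\mid\omega]$, the term $d=0$ is $O(\sqrt\delta)$ by~\eqref{eq:moments}. Therefore
\begin{equation}\label{eq:nonlinear}
\EE_G\sum_{d\ge2}\|f^\omega_d\|^2\ge c_1 .
\end{equation}

\paragraph{Step 3: pairing the folds.}
Let $\mathcal T$ be the $\sigma$-field generated by $\omega$ and the unions $S_{2j-1}\cup S_{2j}$ for $j\le\lfloor K/2\rfloor$. If $K$ is odd, then $S_K$ is $\mathcal T$-measurable. Given $\mathcal T$, the variables $\xi_j=W_{2j-1}+W_{2j}\in[-2,2]$ are independent. Put
\[
\sigma^2=\Var(K\bar W\mid\mathcal T)=\sum_j\Var(\xi_j\mid\mathcal T)\le2K .
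\]
Lemma~\ref{lem:linear}(a) and~\eqref{eq:nonlinear} give $\EE_G\sigma^2\ge c_1\lfloor K/2\rfloor\ge c_1K/3$. Thus $\EE_G\bar W^2\ge c_1/(3K)$, and~\eqref{eq:moments} yields $\delta\ge c/K^2$. This proves the claim for $K$ below any fixed bound.

\paragraph{Step 4: large $K$.}
Assume now that $K$ exceeds a large universal constant. With $c_2=c_1/6$, the two bounds on $\sigma^2$ in Step 3 give $\PP_G(\sigma^2\ge c_2K)\ge c_2/2$. Condition on $\mathcal T$, and suppose that $\sigma^2\ge c_2K$. Write $\mu=\EE[\bar W\mid\mathcal T]$, $\tau=\sigma/K$ and $x=\frac12\sqrt{\log K}$. Then $\sqrt{c_2/K}\le\tau\le\sqrt{2/K}$. Since $\Var(\xi_j\mid\mathcal T)\le4\,\EE[2-\xi_j\mid\mathcal T]$, we also have $\sigma^2\le4K(1-\mu)$, and so $1-\mu\ge c_2/4$.

If $\mu\le-x\tau$, then $\EE[g(\bar W)\mid\mathcal T]\ge-\mu\ge c\gamma_K$.

If $\mu>-x\tau$, consider the event $\{x<(\bar W-\mu)/\tau\le x+1\}$. On it, $0<\bar W\le1-c_2/8$, and so $g(\bar W)\ge c_2/8$. The third absolute central moments of the $\xi_j$ sum to at most $4\sigma^2$. By the Berry--Esseen theorem, the event therefore has conditional probability at least
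\[
\frac{e^{-(x+1)^2/2}}{\sqrt{2\pi}}-\frac C\sigma\ge\frac{K^{-1/4}}{e\sqrt{2\pi}}-\frac C{\sqrt{c_2K}}\ge cK^{-1/4}\ge c\gamma_K .
\]
In both cases $\EE[g(\bar W)\mid\mathcal T]\ge c\gamma_K$. By~\eqref{eq:delta}, $\beta\delta\ge(\beta/2)(c_2/2)\,c\gamma_K$, which completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:stab}}\label{app:stab}

The inflated set contains~\eqref{eq:set}, so its miscoverage $q$ is at most $2\alpha$ by Theorem~\ref{thm:main}. For the other bound we compare with an oracle, as in \citet[Theorem 5]{barber2021} and \citet[Theorem 2]{bzb2026}. Let $L^\epsilon$ be the inflated count, let $E=\{L^\epsilon\le t-1\}$, and let $\widetilde L=\sum_{i\le n}\one\{\widetilde R_i\ge\widetilde R_N\}$. The $\widetilde R_i$ are exchangeable, so $\PP(\widetilde L<j)\le j/N$ for all integers $j\ge0$.

For $i\in I_k$, define
\[
F_i=\{\widetilde R_i\ge\widetilde R_N,\ R_{k,i}+2\epsilon<R_{k,N}\},
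\]
and let $F_i'$ be the same event with the indices $i$ and $N$ interchanged. Swapping $Z_i$ and $Z_N$ swaps $(\widetilde R_i,R_{k,i})$ with $(\widetilde R_N,R_{k,N})$, so $\PP(F_i)=\PP(F'_i)$. The two events are disjoint, and each forces $|R_{k,j}-\widetilde R_j|>\epsilon$ for some $j\in\{i,N\}$. Hence $2\PP(F_i)\le2\nu$. Since $\widetilde L\le L^\epsilon+\sum_i\one_{F_i}$,
\[
n\nu\ge\EE\big[(\widetilde L-t+1)_+\one_E\big]=\sum_{j\ge t}\PP(E\cap\{\widetilde L\ge j\})\ge\sum_{j\ge t}\Big(q-\frac jN\Big)_+\ge\frac N2\Big(q-\frac tN\Big)_+^2 .
\]
Thus $q\le\alpha+\sqrt{2\nu}$.

For sharpness, let $K=n$ be large, and let the data be a random ordering of $N$ distinct items. Let $\rho$ be the largest integer in $[0,t-1]$ with $\rho(\rho+1)\le2\nu nN$. Give item $a$ the score $-a$ in every batch, with one exception: for $1\le b\le j\le\rho$, item $t+j$ has score $0$ in the batch $\{t+j,b\}$. The exception affects $\rho(\rho+1)/2$ of the $nN$ ordered pairs, so Assumption~\ref{ass:stab} holds with $\epsilon=0$.

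If the test item is $a$, then $L=\rho$ for $a\le\rho$, $L=a-1$ for $\rho<a\le t$, and $L=t-1$ for $t<a\le t+\rho$. The miscoverage is therefore at least $(t+\rho)/N$, which tends to $\alpha+\min\{\alpha,\sqrt{2\nu}\}$. \qed

\section{Functions of a random partition}\label{app:partitions}

Let $(S_1,\dots,S_K)$ be a uniform ordered partition of an $n$-element set into blocks of prescribed sizes.

When there are $K\ge2$ blocks of equal size $m$, we use a standard decomposition \citep[see][]{filmus2016}. Equip the real functions on $m$-subsets with the norm $\|f\|^2=\EE f(S_1)^2$. This space is the orthogonal sum of subspaces $\mathcal H_0,\dots,\mathcal H_m$, where $\mathcal H_d$ is spanned by the functions
\[
\chi(S)=\prod_{j=1}^d\big(\one\{a_j\in S\}-\one\{b_j\in S\}\big),\qquad a_1,b_1,\dots,a_d,b_d\text{ distinct}.
\]
We write $f_d$ for the component of $f$ in $\mathcal H_d$. Put $T=S_1\cup S_2$, $(x)_d=x(x-1)\cdots(x-d+1)$ and $\lambda_d=(-1)^d(m)_d/(n-m)_d$. Each such $\chi$ satisfies
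\begin{equation}\label{eq:eigen}
\begin{gathered}
\EE[\chi(S_2)\mid S_1]=\lambda_d\,\chi(S_1),\\
\EE[\chi(S_1)\mid T]=\frac{(m)_d}{(2m)_d}\chi(T),\qquad
\EE[\chi(T)\mid S_1]=\frac{(n-2m)_d}{(n-m)_d}\chi(S_1).
\end{gathered}
\end{equation}
To check this, suppose first that some pair $\{a_j,b_j\}$ lies wholly inside or wholly outside the set on which we condition. Swapping that pair preserves the conditional law and flips the sign of $\chi$, so both sides vanish. Otherwise, the conditioning set splits every pair. The absolute value of the coefficient is then the conditional probability that the other set also splits every pair. The sign is $(-1)^d$ for disjoint sets and $+1$ for nested sets.

Part (a) of the next lemma is the variance form of a Brascamp--Lieb inequality on the symmetric group. That inequality is due to \citet{carlen2006} for singleton blocks and to \citet{barthe2011} for general blocks. We include a short direct proof.

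\begin{lemma}\label{lem:var}
Let $F$ be a square-integrable random variable.
\begin{enumerate}
\item[(a)] For any block sizes, $\sum_k\Var(\EE[F\mid S_k])\le2\Var F$.
\item[(b)] Suppose that $n\ge3$, that there are $K\ge2$ blocks of size $m$, and that $F$ is a symmetric function of $(S_1,\dots,S_K)$. Then the constant $2$ can be replaced by $(n-2)/(n-m-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa$ be the claimed constant. Put $u_k=\EE[F\mid S_k]-\EE F$ and $u=\sum_ku_k$. Then
\[
\sum_k\EE u_k^2=\operatorname{Cov}(F,u)\le(\Var F\cdot\EE u^2)^{1/2},
\]
so it suffices to show that $\EE u^2\le\kappa\sum_k\EE u_k^2$.

(a) For a function $\phi$ of the partition, let $\nabla_{ab}\phi$ be the change in $\phi$ when the elements $a$ and $b$ are swapped. The operator $\Delta=-\sum_{a<b}\nabla_{ab}$ is self-adjoint and satisfies $\EE[\phi\,\Delta\phi]=\frac12\sum_{a<b}\EE(\nabla_{ab}\phi)^2$. Its kernel consists of the constants.

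The operator $\Delta$ maps functions of $S_k$ to functions of $S_k$. So do its spectral projections, which are polynomials in $\Delta$. Its eigenspaces are orthogonal and each $u_k$ has mean zero. It is therefore enough to prove the inequality for functions $u_k$ of $S_k$ that all lie in one eigenspace, with eigenvalue $\lambda>0$. For a given partition, a swap changes at most two blocks, so $(\nabla_{ab}u)^2\le2\sum_k(\nabla_{ab}u_k)^2$. Summing over $a<b$ and taking expectations gives $\lambda\EE u^2\le2\lambda\sum_k\EE u_k^2$.

(b) By symmetry, $u_k=f(S_k)$ for a single function $f$ with $f_0=0$. Every $\chi\in\mathcal H_1$ satisfies $\sum_k\chi(S_k)=0$, so
\[
K\,\EE[f(S_1)\chi(S_1)]=\EE\Big[F\sum_k\chi(S_k)\Big]=0.
\]
Thus $f_1=0$, which settles the case $m=1$. For $2\le d\le m$ we have $\lambda_d\le\lambda_2$. So~\eqref{eq:eigen} gives
\[
\EE u^2=K\sum_{d\ge2}\big(1+(K-1)\lambda_d\big)\|f_d\|^2\le\Big(1+\frac{m-1}{n-m-1}\Big)K\|f\|^2 .\qedhere
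\]
\end{proof}

\begin{lemma}\label{lem:linear}
Suppose there are $K\ge4$ blocks of size $m$, and let $f$ be a function on $m$-subsets with $|f|\le1$. Then:
\begin{enumerate}
\item[(a)] $\EE\Var\big(f(S_1)+f(S_2)\mid S_1\cup S_2\big)\ge\sum_{d\ge2}\|f_d\|^2$;
\item[(b)] $\EE f_1(S_1)^6$ is bounded by a universal constant;
\item[(c)] $\EE f_1(S_1)^4\ge2\,\|f_1\|^4$ whenever $m$ exceeds a threshold depending only on $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By~\eqref{eq:eigen}, the map $f\mapsto\EE\big[\EE[f(S_1)\mid T]\,\big|\,S_1\big]$ acts on $\mathcal H_d$ as multiplication by
\[
\rho_d=\frac{(m)_d\,(n-2m)_d}{(2m)_d\,(n-m)_d}\le2^{-d}.
\]
Hence the left side of (a) equals
\[
\EE\big(f(S_1)+f(S_2)\big)^2-4\,\EE\big(\EE[f(S_1)\mid T]\big)^2=\sum_d(2+2\lambda_d-4\rho_d)\|f_d\|^2 .
\]
The coefficient is $0$ for $d\le1$, and at least $1$ for $d=2$. For $d\ge3$ we have $|\lambda_d|\le(K-1)^{-d}\le1/27$, so the coefficient is at least $2-\frac2{27}-\frac12>1$.

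(b) Write $f_1(S)=\sum_{j\in S}a_j$ with $\sum_ja_j=0$. Put $Q_i=\sum_ja_j^i$ and $p_i=(m)_i/(n)_i$. The function $\one\{j\in S\}-m/n$ lies in $\mathcal H_1$, so
\[
\EE[f(S_1)\mid j\in S_1]-\EE f(S_1)=\EE[f_1(S_1)\mid j\in S_1]=\frac{n-m}{n-1}\,a_j .
\]
Hence $|a_j|\le3$. Also $1\ge\|f_1\|^2=(p_1-p_2)Q_2\ge\frac34\cdot\frac mnQ_2$.

The expectation of a continuous convex function of a sum sampled without replacement is at most its value under sampling with replacement \citep[Theorem 4]{hoeffding1963}. Using $e^x\le1+x+x^2$ for $|x|\le1$, we get
\[
\EE e^{\pm f_1(S_1)/3}\le\Big(1+\frac{Q_2}{9n}\Big)^m\le e^{4/27},
\]
which implies (b).

(c) Because $\sum_ja_j=0$, the sums over tuples of distinct indices are
\begin{gather*}
\textstyle\sum a_i^3a_j=-Q_4,\qquad\sum a_i^2a_j^2=Q_2^2-Q_4,\\
\textstyle\sum a_i^2a_ja_k=2Q_4-Q_2^2,\qquad\sum a_ia_ja_ka_l=3Q_2^2-6Q_4 .
\end{gather*}
Expanding the fourth power therefore gives
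\[
\EE f_1(S_1)^4=(p_1-7p_2+12p_3-6p_4)\,Q_4+3(p_2-2p_3+p_4)\,Q_2^2 .
\]
As $m\to\infty$ we have $p_i\to K^{-i}$. Put $v=(K-1)/K^2\le3/16$, and note that $0\le Q_4\le Q_2^2$. Uniformly over $f$ with $f_1\ne0$,
\[
\frac{\EE f_1(S_1)^4}{\|f_1\|^4}=3+\Big(\frac1v-6\Big)\frac{Q_4}{Q_2^2}+o(1)\ge\frac73+o(1).\qedhere
\]
\end{proof}

\end{document}
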